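\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\epsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof for weighted singular vectors]{A short proof of the lower bound for the Hausdorff dimension of weighted singular vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $d\geq 2$ and weights $w_1\geq\cdots\geq w_d>0$ with sum $1$. Kim and Park proved that the vectors of $\bR^d$ which are singular for these weights form a set of Hausdorff dimension at least $d-\frac{1}{1+w_1}$. We give a short proof that uses only Minkowski's convex body theorem, the pigeonhole principle and the mass distribution principle. It treats all weights at once, including equal weights, and it applies to any unimodular lattice and inside any nonempty open set.
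\end{abstract}

\maketitle

\section{Introduction}

Singular vectors go back to a 1926 paper of Khintchine \cite{Khi26}. They are the points of $\bR^d$ at which the constant in Dirichlet's theorem can be taken to tend to zero as the scale grows. They form a null set, which for $d=1$ consists of the rational numbers. Cheung \cite{C11} found that its Hausdorff dimension is $4/3$ for $d=2$, and Cheung and Chevallier \cite{CC16} obtained the value $d^2/(d+1)$ for every $d\geq 2$. For singular matrices, the sharp upper and lower bounds were proved in \cite{KKLM} and \cite{DFSU} respectively.

This note concerns the weighted problem. Throughout, $d\geq 2$, and $w=(w_1,\dots,w_d)$ satisfies $w_1\geq\cdots\geq w_d>0$ and $\sum_i w_i=1$. The set $\Sing(w)$ of \textit{$w$-singular} vectors consists of those $x\in\bR^d$ for which, given any $\eps>0$, the system
\begin{equation}\label{sing}
\max_{1\leq i\leq d}|qx_i-p_i|^{1/w_i}<\frac{\eps}{T},\qquad 0<q<T
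\end{equation}
can be solved in $(\bp,q)\in\bZ^d\times\bZ$ for all large $T$. Liao, Shi, Solan and Tamam \cite{LSST} computed its Hausdorff dimension for $d=2$, and Kim and Park \cite{KP} extended their lower bound to all $d$. Our purpose is to give a simpler proof of the latter result.

\begin{thm}[{\cite[Theorem 1.1]{KP}}]\label{main}
For every $d\geq 2$ and every $w$ as above, the Hausdorff dimension of $\Sing(w)$ satisfies
\[
\dim\Sing(w)\geq d-\frac{1}{1+w_1}.
\]
\end{thm}

There is also a dynamical version. Put
\[
a_t=\diag(e^{w_1t},\dots,e^{w_dt},e^{-t}),\qquad h(x)=\begin{pmatrix}I_d&x\\0&1\end{pmatrix}.
\]
By Dani's correspondence \cite{Dani}, $\Sing(w)$ is the set of $x$ for which $a_th(x)\bZ^{d+1}$ diverges in the space of unimodular lattices, that is, for which the length of its shortest nonzero vector tends to $0$ as $t\to\infty$. Our argument uses no special property of $\bZ^{d+1}$, so it proves the following statement at the same time.

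\begin{thm}[{\cite[Theorem 1.2]{KP}}]\label{main2}
If $\Lambda\subset\bR^{d+1}$ is a unimodular lattice and $U\subset\bR^d$ is open and nonempty, then
\[
\dim\{x\in U: a_th(x)\Lambda\text{ diverges as }t\to\infty\}\geq d-\frac{1}{1+w_1}.
\]
\end{thm}

Yang and Zhu \cite{YZ} have recently shown that equality holds in Theorem \ref{main}; for the lower bound they rely on \cite{KP}. Yang \cite{Yang} adapted the construction of \cite{LSST} to slowly divergent trajectories when $d=2$ and $w_1>w_2$. Mirzadeh \cite{Mir} used quantitative nondivergence to construct sets of the same dimension whose points are singular on average, but not singular. We know of no earlier proof of Theorem \ref{main} in full generality other than the one in \cite{KP}.

That proof builds a tree of rational points subject to three conditions on the associated lattices. It counts primitive lattice points asymptotically, bounds the number of those lying on two families of rational hyperplanes, proves a separation estimate, and applies a dimension theorem for self-affine sets developed for the purpose. The construction depends on the multiplicity of $w_1$, and the case of equal weights is quoted from \cite{CC16}.

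We avoid these steps as follows. Take scales $T_n$ with large ratios $K_n=T_{n+1}/T_n$. For $x$ to be singular it suffices to have, for each large $n$, a denominator $q\leq T_n$ with $|qx_i-p_i|=o(T_{n+1}^{-w_i})$ for all $i$. These inequalities describe a box that is too small for Minkowski's theorem by a factor of roughly $K_n$. We relax the \textit{first} inequality by that factor, apply Minkowski's theorem, and move $x$ to the resulting point $\bp/q$. Doing this once in each cell of a grid gives points that are automatically numerous and well spread. The move costs a factor of about $K_n$ in the first coordinate and almost nothing in the others. Meanwhile the first side of our rectangles shrinks by about $K_n^{1+w_1}$, which accounts for the codimension $1/(1+w_1)$. It remains to see that $q$ is usually not too small, and this follows from a union bound.

Several ingredients are borrowed. The nested rectangles around rational points, and the growing ratios $K_n$, come from \cite{LSST,KP}, which build on \cite{C11,CC16}. The shape of the relaxed box is a variant of the auxiliary diagonal matrices $b_n$ of \cite[\S4]{KP}, which originate in \cite{LSST}. There they serve to separate the rational points, and here the box serves to produce them. Applying Minkowski's theorem after discarding small denominators is the standard way to prove ubiquity of rational points; see \cite{BDV} and, for rectangles, \cite{WW}. The mass estimate in \cite{Mir} also charges the whole loss to the first coordinate, and a two-scale count related to our Lemma \ref{union} is used for upper bounds in \cite[Lemma 2.2]{Mir}, following Yang and Zhu.

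\medskip
\textit{Structure of the paper.} Section \ref{sec2} bounds the dimension of Cantor sets built on grids. Section \ref{sec3} contains two lemmas on lattice points. In Section \ref{sec4} we choose the parameters, build the Cantor set and deduce both theorems.

\medskip
\textit{Convention.} For $y\in\bR^d$ and $\ell\in\bR_{>0}^d$, the \textit{rectangle} with center $y$ and half-sides $\ell$ is $R(y,\ell)=\prod_{i}[y_i-\ell_i,y_i+\ell_i]$. A condition involving an unquantified index $i$ is meant for all $1\leq i\leq d$. We write $\vol$ for Lebesgue measure, and $f\sim g$ if $f/g\to1$. Implied constants may depend on $w$, and further dependence is shown by a subscript.

\section{Grid structure and Hausdorff dimension}\label{sec2}

\subsection{Grid structure}
Let $n_0\in\bN$, and let $\ell_n\in\bR_{>0}^d$ and $N_n\in\bN^d$ be given for $n\geq n_0$. A \textit{grid structure} with these data is a sequence $(\cR_n)_{n\geq n_0}$, where $\cR_n$ is a finite family of rectangles with half-sides $\ell_n$, obtained as follows. The family $\cR_{n_0}$ has one member. Each $R\in\cR_n$ is cut into congruent closed \textit{cells} by dividing its $i$-th side into $N_{n,i}$ equal parts. At least half of the cells of $R$ are selected, and one rectangle with half-sides $\ell_{n+1}$, called a \textit{child} of $R$, is placed in the interior of each selected cell. These children, for all $R\in\cR_n$, make up $\cR_{n+1}$. The \textit{limit set} is
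\[
\cF=\bigcap_{n\geq n_0}\ \bigcup_{R\in\cR_n}R.
\]

\subsection{Dimension of the limit set}
We use the mass distribution principle \cite[Principle 4.2]{Fal} in the following form. If a compact set $\cF$ carries a Borel probability measure $\mu$ with $\mu(S)\leq r^s$ for all axis-parallel cubes $S$ of sufficiently small side $r$, then $\dim\cF\geq s$.

\begin{lem}\label{grid}
Suppose that a grid structure satisfies
\[
\log(1/\ell_{n,i})\sim\alpha_in^4\quad\text{and}\quad\log N_{n,i}\sim4\beta_in^3\qquad(n\to\infty)
\]
with constants $\alpha_i,\beta_i>0$. Then $\dim\cF\geq\sum_i\beta_i/\alpha_i$.
\end{lem}

\begin{proof}
Let $\mu$ be the probability measure on $\cF$ that divides the mass of each rectangle equally among its children. Let $S$ be an axis-parallel cube of small side $r$, and let $m_i$ be the largest $n$ with $\ell_{n,i}\geq r$. Then $\alpha_im_i^4\sim\log(1/r)$ as $r\to0$.

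Let $R\in\cR_n$. If $n<m_i$, the $i$-th side of a cell of $R$ has length at least $2\ell_{n+1,i}>r$, so $S$ meets at most two of the $N_{n,i}$ layers of cells in the $i$-th direction. Since at least half of the cells are selected, the proportion of the children of $R$ that meet $S$ is at most
\[
2\prod_{i:\,n<m_i}\frac{2}{N_{n,i}}.
\]
Multiplying these bounds over $n_0\leq n<m=\max_im_i$ gives
\[
\mu(S)\leq2^{(d+1)m}\prod_{i=1}^d\ \prod_{n_0\leq n<m_i}N_{n,i}^{-1}.
\]
Here $m=o(\log(1/r))$, and
\[
\sum_{n_0\leq n<m_i}\log N_{n,i}\sim\beta_im_i^4\sim\frac{\beta_i}{\alpha_i}\log(1/r).
\]
Hence $\mu(S)\leq r^{\sum_i\beta_i/\alpha_i-o(1)}$, uniformly in the position of $S$. The mass distribution principle now applies with any positive $s<\sum_i\beta_i/\alpha_i$.
\end{proof}

\section{Counting lattice points in boxes}\label{sec3}

Fix a lattice $\Gamma\subset\bR^d\times\bR$ of covolume $1$; for Theorem \ref{main} it will be $\bZ^{d+1}$. For $Q>0$ and $\delta\in\bR_{>0}^d$, let $A(Q,\delta)$ be the set of $x\in\bR^d$ for which some nonzero $(\bp,q)\in\Gamma$ satisfies
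\[
|q|\leq Q\quad\text{and}\quad|qx_i-p_i|\leq\delta_i.
\]

\subsection{Finding one lattice point}
Minkowski's convex body theorem \cite[Chapter III]{Cas} says that a compact convex subset of $\bR^{d+1}$ which is symmetric about $0$ and has volume at least $2^{d+1}$ contains a nonzero point of $\Gamma$.

\begin{lem}\label{mink}
Suppose that $T\delta_1\cdots\delta_d=1$ and $x\notin A(Q,2\delta)$. Then there is $(\bp,q)\in\Gamma$ with $0<q\leq T$ such that $y=\bp/q$ satisfies
\[
y\in R(x,\delta/Q)\quad\text{and}\quad y\notin A(Q,\delta).
\]
\end{lem}

\begin{proof}
Minkowski's theorem gives a nonzero $(\bp,q)\in\Gamma$ with $|q|\leq T$ and $|qx_i-p_i|\leq\delta_i$, and we may take $q\geq0$. The assumption on $x$ forces $q>Q$, so $|x_i-y_i|\leq\delta_i/Q$. If a nonzero $(\bp',q')\in\Gamma$ satisfied $|q'|\leq Q$ and $|q'y_i-p_i'|\leq\delta_i$, it would also satisfy $|q'x_i-p_i'|\leq2\delta_i$, contrary to the same assumption.
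\end{proof}

\subsection{A union bound}
The next lemma passes from one point with no good approximation at a given scale to the nearby points at a later scale.

\begin{lem}\label{union}
Let $Q,Q'>0$ and $\delta,\delta',\ell\in\bR_{>0}^d$. Put
\[
\gamma_i=\frac{\delta_i}{Q\ell_i},\qquad\rho_i=\frac{\delta_i'}{\delta_i},
\]
and assume that $\gamma_i^{-1}+\rho_i\leq1$. If $y\notin A(Q,\delta)$ and $R=R(y,\ell)$, then
\begin{equation}\label{sum}
\frac{\vol(R\cap A(Q',\delta'))}{\vol(R)}\leq3^d\sum_{1\leq k\leq Q'/Q}\ \prod_{i=1}^d\left[\Bigl(1+\frac{k}{\gamma_i}\Bigr)\min\Bigl(1,\frac{\rho_i\gamma_i}{k}\Bigr)\right].
\end{equation}
\end{lem}

\begin{proof}
For an integer $k\geq0$, let $V_k$ be the set of nonzero $(\bp,q)\in\Gamma$ with $kQ\leq q<(k+1)Q$ for which some $x\in R$ satisfies $|qx_i-p_i|\leq\delta_i'$. Every point of $R\cap A(Q',\delta')$ arises in this way from a vector in some $V_k$ with $k\leq Q'/Q$. For $(\bp,q)\in V_k$ we have
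\[
|qy_i-p_i|\leq(k+1)Q\ell_i+\delta_i'\leq(1+k/\gamma_i)\,\delta_i.
\]
In particular $V_0$ is empty, because $y\notin A(Q,\delta)$.

Let $k\geq1$. By the last display, the points $qy-\bp$ with $(\bp,q)\in V_k$ can be covered by at most $\prod_i3(1+k/\gamma_i)$ rectangles with side lengths $\delta_1,\dots,\delta_d$. Two distinct vectors of $V_k$ cannot give points in the same rectangle, since their difference would show that $y\in A(Q,\delta)$. Therefore
\[
\#V_k\leq3^d\prod_i(1+k/\gamma_i).
\]
The points $x$ that arise from a given $(\bp,q)\in V_k$ lie in $R(\bp/q,\delta'/(kQ))$. As $\delta_i'/(kQ\ell_i)=\rho_i\gamma_i/k$, this rectangle covers a proportion at most $\prod_i\min(1,\rho_i\gamma_i/k)$ of $R$. Summing over $V_k$ and over $k$ gives \eqref{sum}.
\end{proof}

For later use, note that the $i$-th factor in \eqref{sum} satisfies
\begin{equation}\label{factor}
\Bigl(1+\frac{k}{\gamma_i}\Bigr)\min\Bigl(1,\frac{\rho_i\gamma_i}{k}\Bigr)\leq\rho_i\Bigl(1+\frac{\gamma_i}{k}\Bigr).
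\end{equation}

\section{Lower bound}\label{sec4}

\subsection{Construction of the Cantor set}
Keep the lattice $\Gamma$, and fix a nonempty open set $U\subset\bR^d$. For $n\in\bN$ put
\[
T_n=e^{n^4},\qquad\eps_n=e^{-n^2},\qquad Q_n=\eps_nT_n,\qquad K_n=\frac{T_{n+1}}{T_n}=e^{4n^3+O(n^2)},
\]
and define $\ell_n,\delta_n,c_n\in\bR_{>0}^d$ by
\[
\ell_{n,i}=\frac{\eps_n}{T_nT_{n+1}^{w_i}},\qquad
\delta_{n,i}=\begin{cases}\eps_n^{3(d-1)}K_nT_{n+1}^{-w_1}&(i=1),\\[2pt] \eps_n^{-3}\,T_{n+1}^{-w_i}&(i\geq2),\end{cases}
\qquad c_{n,i}=\frac{\delta_{n,i}}{Q_n}.
\]
Since the weights sum to $1$,
\begin{equation}\label{volume}
T_n\delta_{n,1}\cdots\delta_{n,d}=1.
\end{equation}
The logarithms of $\delta_{n,i}$ and $\ell_{n,i}$ are polynomials in $n$ with leading terms $-w_in^4$ and $-(1+w_i)n^4$. Hence $\delta_n,c_n\to0$, and
\begin{equation}\label{ratios}
\frac{\delta_{n+1,i}}{\delta_{n,i}}=e^{-4w_in^3+O(n^2)},\qquad\frac{\ell_{n,i}}{\ell_{n+1,i}}=e^{4(1+w_i)n^3+O(n^2)}.
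\end{equation}
The ratios $\gamma_{n,i}=c_{n,i}/\ell_{n,i}$ are
\begin{equation}\label{gamma}
\gamma_{n,1}=\eps_n^{3d-5}K_n,\qquad\gamma_{n,2}=\cdots=\gamma_{n,d}=\eps_n^{-5}.
\end{equation}
For all large $n$ we thus have
\begin{equation}\label{gamma1}
\eps_n^{-5}\leq\gamma_{n,1}\leq\eps_nK_n,
\end{equation}
where the second inequality uses $d\geq2$.

Call a rectangle \textit{$n$-admissible} if it has the form $R(\bp/q,\ell_n)$ with
\[
(\bp,q)\in\Gamma,\qquad0<q\leq T_n,\qquad\bp/q\notin A(Q_n,\delta_n).
\]
Write $A_n=A(Q_n,2\delta_n)$.

\begin{lem}\label{key}
The following statements hold for all large $n$.
\begin{enumerate}
\item\label{k1} If $x\notin A_n$, the interior of $R(x,2c_n)$ contains an $n$-admissible rectangle.
\item\label{k2} Every $n$-admissible rectangle $R$ has $\vol(R\cap A_{n+1})\leq2^{-d-1}\vol(R)$.
\item\label{k3} The set $U$ contains an $n$-admissible rectangle.
\end{enumerate}
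\end{lem}

\begin{proof}
\eqref{k1} By \eqref{volume} and Lemma \ref{mink}, some $n$-admissible rectangle has its center in $R(x,c_n)$. Its half-sides satisfy $\ell_{n,i}<c_{n,i}$ by \eqref{gamma} and \eqref{gamma1}.

\smallskip
\eqref{k2} We use Lemma \ref{union} with $(Q,\delta,\ell)=(Q_n,\delta_n,\ell_n)$ and $(Q',\delta')=(Q_{n+1},2\delta_{n+1})$. Then $\gamma_i=\gamma_{n,i}\geq\eps_n^{-5}$ and $Q'/Q=e^{-2n-1}K_n$, while \eqref{ratios} and \eqref{volume} give
\[
\rho_i=e^{-4w_in^3+O(n^2)},\qquad\rho_1\cdots\rho_d=2^d/K_n.
\]
So $\gamma_i^{-1}+\rho_i\leq1$ for large $n$. The sum in \eqref{sum} does not depend on $R$, and it suffices to show that it tends to $0$.

Consider first the terms with $k\leq\eps_n^{-5}$. Here $1+k/\gamma_i\leq2$. We bound the minimum by $\rho_2\gamma_2=\rho_2\eps_n^{-5}$ for $i=2$, and by $1$ for the other indices. These terms contribute at most
\[
2^d\eps_n^{-10}\rho_2=e^{-4w_2n^3+O(n^2)}\longrightarrow0.
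\]

For the terms with $k>\eps_n^{-5}$ we use \eqref{factor}. The $i$-th factor is at most $2\rho_i$ when $i\geq2$, and by \eqref{gamma1} the first factor is at most $\rho_1(1+\eps_nK_n/k)$. These terms contribute at most
\[
\frac{4^d}{K_n}\sum_{1\leq k\leq e^{-2n-1}K_n}\Bigl(1+\frac{\eps_nK_n}{k}\Bigr)\leq4^d\bigl(e^{-2n-1}+\eps_n(1+\log K_n)\bigr)\longrightarrow0.
\]

\smallskip
\eqref{k3} Fix $y\in U$ and write $\mathbf{1}=(1,\dots,1)$. As $\Gamma$ is discrete, there is $0<\eta<1$ with $y\notin A(\eta,\eta\mathbf{1})$ and $R(y,2\eta\mathbf{1})\subset U$. We use Lemma \ref{union} with $Q=\eta$, $\delta=\ell=\eta\mathbf{1}$ and $(Q',\delta')=(Q_n,2\delta_n)$. It applies for large $n$, since $\gamma_i=1/\eta$ and $\rho_i=2\delta_{n,i}/\eta\to0$. By \eqref{factor} and \eqref{volume}, each term in \eqref{sum} is $O_\eta(1/T_n)$, so the sum is $O_\eta(Q_n/T_n)=O_\eta(\eps_n)$. For large $n$ there is therefore a point $x\in R(y,\eta\mathbf{1})\setminus A_n$, and $R(x,2c_n)\subset U$ because $c_n\to0$. Now apply \eqref{k1}.
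\end{proof}

We can now build a grid structure. Put
\[
N_{n,i}=\left\lfloor\frac{\ell_{n,i}}{4c_{n+1,i}}\right\rfloor=\left\lfloor\frac{1}{4\gamma_{n+1,i}}\cdot\frac{\ell_{n,i}}{\ell_{n+1,i}}\right\rfloor.
\]
By \eqref{ratios} and \eqref{gamma},
\begin{equation}\label{cells}
\log N_{n,1}\sim4w_1n^3,\qquad\log N_{n,i}\sim4(1+w_i)n^3\quad(i\geq2).
\end{equation}
Choose $n_0$ so that, for all $n\geq n_0$, we have $N_{n,i}\geq1$ and the statements of Lemma \ref{key} hold. Let $\cR_{n_0}$ consist of one $n_0$-admissible rectangle contained in $U$.

Suppose that $R\in\cR_n$ is $n$-admissible, and cut it into cells according to $N_n$. The $i$-th half-side of a cell is at least $4c_{n+1,i}$. Define the \textit{core} of a cell to be the concentric rectangle with sides half as long. The cores are disjoint and congruent, and their total volume is $2^{-d}\vol(R)$. By Lemma \ref{key}\eqref{k2}, at least half of them contain a point $x\notin A_{n+1}$. For such a point, $R(x,2c_{n+1})$ lies in the cell. So by Lemma \ref{key}\eqref{k1} the interior of that cell contains an $(n+1)$-admissible rectangle, and we choose one as a child of $R$.

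By induction we obtain a grid structure in which every member of $\cR_n$ is $n$-admissible. Let $\cF\subset U$ be its limit set.

\subsection{The dimension calculation}

\begin{prop}\label{final}
We have $\dim\cF\geq d-\frac{1}{1+w_1}$. Moreover, for each $x\in\cF$ and each $n\geq n_0$ there is $(\bp,q)\in\Gamma$ with
\begin{equation}\label{approx}
0<q\leq T_n\quad\text{and}\quad|qx_i-p_i|\leq\eps_nT_{n+1}^{-w_i}.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{cells}, Lemma \ref{grid} applies with $\alpha_i=1+w_i$ for all $i$, with $\beta_1=w_1$, and with $\beta_i=1+w_i$ for $i\geq2$. It gives
\[
\dim\cF\geq\frac{w_1}{1+w_1}+(d-1)=d-\frac{1}{1+w_1}.
\]
A point $x\in\cF$ lies in an $n$-admissible rectangle $R(\bp/q,\ell_n)$, and then $|qx_i-p_i|\leq T_n\ell_{n,i}=\eps_nT_{n+1}^{-w_i}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Gamma=\bZ^{d+1}$ and $U=\bR^d$, and let $x\in\cF$. Given $T>T_{n_0}$, choose $n$ with $T_n<T\leq T_{n+1}$. The vector in \eqref{approx} satisfies $0<q<T$ and
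\[
|qx_i-p_i|^{1/w_i}\leq\frac{\eps_n^{1/w_i}}{T_{n+1}}\leq\frac{\eps_n}{T}.
\]
Since $\eps_n\to0$ as $T\to\infty$, the system \eqref{sing} is solvable for every $\eps>0$ once $T$ is large. Thus $\cF\subset\Sing(w)$, and Proposition \ref{final} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\Gamma=\{(\bp,q):(-\bp,q)\in\Lambda\}$, and let $x\in\cF\subset U$. Given a large $t$, choose $n$ with $T_n/\eps_n\leq e^t<T_{n+1}/\eps_{n+1}$, and take $(\bp,q)$ as in \eqref{approx}. The coordinates of the nonzero vector $a_th(x)(-\bp,q)\in a_th(x)\Lambda$ have absolute values
\[
e^{w_it}|qx_i-p_i|\leq\eps_n\eps_{n+1}^{-w_i}\quad\text{and}\quad e^{-t}q\leq\eps_n.
\]
Both bounds tend to $0$ as $t\to\infty$, because $w_i<1$. Hence $a_th(x)\Lambda$ diverges for every $x\in\cF$, and Proposition \ref{final} completes the proof.
\end{proof}

\end{document}
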